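\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\sect}{Sect}

\begin{document}

\title[Nonexistence of harmonic quasi-isometries]{Nonexistence of harmonic quasi-isometries between Hadamard manifolds of unbounded curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Benoist and Hulin, every quasi-isometry between Hadamard manifolds of pinched negative curvature lies at bounded distance from a unique harmonic map. We show that in dimensions $n\ge3$ no growth condition can replace the lower curvature bound. There are bi-Lipschitz equivalent Hadamard $n$-manifolds, with sectional curvatures $\le-1$ that become unbounded arbitrarily slowly, such that no quasi-isometry from the first to the second is harmonic. Uniqueness also fails without a lower bound. For surfaces we prove existence under the upper bound alone.
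\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In this paper we determine the dimensions in which the curvature bound $\sect\le-1$ guarantees that every quasi-isometry between Hadamard manifolds lies at bounded distance from a harmonic map. This is so in dimension two and in no higher dimension.

A \emph{Hadamard manifold} is a complete simply connected Riemannian manifold of dimension at least two with $\sect\le0$. It is \emph{pinched} if its sectional curvatures lie between two negative constants. We write $\varrho$ for the distance from a fixed base point. A map $\Phi\colon X\to Y$ is \emph{$(L,A)$-quasi-isometric}, where $L\ge1$ and $A\ge0$, if
\[
L^{-1}d(p,q)-A\le d\bigl(\Phi(p),\Phi(q)\bigr)\le L\,d(p,q)+A
\]
for all $p,q\in X$. It is a \emph{quasi-isometry} if, in addition, $Y$ lies in a bounded neighborhood of $\Phi(X)$. A smooth map $h$ is \emph{harmonic} if its tension field $\tau(h)=\operatorname{tr}\nabla dh$ vanishes.

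Our main result is the following.

\begin{Thm}\label{thm:nonex}
Let $n\ge3$ and $\eps>0$, and let $b\colon[0,\infty)\to(1,\infty)$ be any unbounded nondecreasing function. There are $n$-dimensional Hadamard manifolds $M_0$, $M_1$, $M_2$, each satisfying
\begin{equation}\label{eq:slow}
-b(\varrho)\le\sect\le-1,
\end{equation}
with the following properties.
\begin{enumerate}
\item[(a)] There is a $(1+\eps)$-bi-Lipschitz diffeomorphism $M_0\to M_2$, but no quasi-isometry $M_0\to M_2$ is harmonic.
\item[(b)] There is a smooth $(1+\eps)$-bi-Lipschitz involution of $M_1$ that is not at bounded distance from any harmonic map $M_1\to M_1$.
\end{enumerate}
\end{Thm}

Uniqueness can fail too, even for the identity map.

\begin{Thm}\label{thm:nonun}
Let $n\ge3$ and $\delta>0$. There is an $n$-dimensional Hadamard manifold $M$ with
\begin{equation}\label{eq:quad}
-C(1+\varrho)^{2+\delta}\le\sect\le-1
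\end{equation}
for some constant $C$, such that for every $\eta>0$ there are uncountably many harmonic maps $M\to M$ within distance $\eta$ of the identity. If a Hadamard manifold satisfies \eqref{eq:quad} with $\delta=0$, then no other harmonic map is at bounded distance from the identity.
\end{Thm}

The restriction on the dimension in Theorem~\ref{thm:nonex} is necessary.

\begin{Thm}\label{thm:surf}
Let $X$ and $Y$ be Hadamard surfaces with $\sect\le-1$. For every $(L,A)$-quasi-isometric map $\Phi\colon X\to Y$ there is a harmonic map $h\colon X\to Y$ such that $\sup_Xd(h,\Phi)$ is bounded by a constant depending only on $L$ and $A$.
\end{Thm}

We do not know whether the harmonic map in Theorem~\ref{thm:surf} is unique.

The problem of finding a harmonic map near a quasi-isometry goes back to conjectures of Schoen \cite{Sch} for the hyperbolic plane and of Li and Wang \cite{LW} for rank one symmetric spaces. For real hyperbolic spaces it was solved by Markovic \cite{Mar3,Mar2} and by Lemm and Markovic \cite{LM}. Benoist and Hulin \cite{BH1} settled the rank one case, and then proved the following statement, which had been conjectured by Markovic.

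\begin{Thm}[{\cite[Theorem 1.1]{BH2}}]
Every quasi-isometric map between pinched Hadamard manifolds is at bounded distance from a unique harmonic map.
\end{Thm}

Sidler and Wenger showed that existence requires much less of the target.

\begin{Thm}[{\cite[Theorem 1.1]{SW}}]
Every quasi-isometric map from a pinched Hadamard manifold to a complete, locally compact, Gromov hyperbolic $\mathrm{CAT}(0)$ space is at bounded distance from an energy minimizing harmonic map.
\end{Thm}

Local compactness of the target is removed in the recent preprint \cite{NLC}, and Riestenberg and Smillie \cite{RS} treat targets of higher rank. These results keep a lower curvature bound on the domain, and they leave open whether it is needed. The counterexamples known to us are of a different kind. The map in \cite[Example 7.3]{BH2} is not quasi-isometric, the domain in \cite[Proposition 3.6]{BH3} is an infinite cyclic cover of a compact manifold, and the nonuniqueness example in \cite{SW} has a target with flat strips.

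For harmonic functions the corresponding question has a different answer. The Dirichlet problem at infinity was solved on pinched Hadamard manifolds by Anderson \cite{And} and Sullivan \cite{Sul}. Ancona \cite{Anc} and Borb\'ely \cite{Bor} showed that the bound $\sect\le-1$ is not sufficient, and Holopainen and Ripoll \cite{HR} obtained the same conclusion for a class of quasilinear equations. However, Hsu \cite{Hsu} proved solvability whenever $-Ce^{(2-\eta)\varrho}\le\sect\le-1$ for some $\eta>0$. Thus, if $b$ grows slowly, the Dirichlet problem at infinity is solvable on all three manifolds in Theorem~\ref{thm:nonex}.

Our manifolds are warped products over the hyperbolic plane. The device of letting a rapidly growing warping function dominate the Laplacian of a barrier comes from \cite{Anc,Bor}, and we use Fermi coordinates as in \cite{Bor,HR}. In $M_0$ the resulting drift is asymptotically tangent to the hypersurfaces at constant distance from a totally geodesic one. A small shear tilts this drift and produces, on $M_2$, a convex function that decreases linearly along such hypersurfaces. A harmonic quasi-isometry would pull it back to a subharmonic function, and the drift in $M_0$ rules this out. The proof of Theorem~\ref{thm:nonun} uses the familiar method of correcting a map whose tension field has a bounded potential; see \cite{DW}. The proof of Theorem~\ref{thm:surf} follows \cite{Mar3,BH2} in examining a point where the distance between two maps is maximal. Convex half-planes replace the estimates that required pinching.

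\section{Main results}\label{sec:main}

Put $m=n-2$ and write points of $\R^n$ as $(r,t,\theta)\in\R\times\R\times\R^m$. Let
\[
\iota(r,t,\theta)=(-r,t,\theta),\qquad S_R=\{(r,t,\theta)\colon\abs{r-R}\le1\}.
\]
We call a function $v$ on the slab $S_R$ \emph{descending} if there is $C\ge1$ such that
\begin{equation}\label{eq:desc1}
-C(t'-t)-C\le v(r',t',\theta)-v(r,t,\theta)\le-C^{-1}(t'-t)+C
\end{equation}
whenever both points lie in $S_R$ and $t\le t'$, and
\begin{equation}\label{eq:desc2}
v(R,0,\theta)\le C(1+\abs\theta)
\end{equation}
for all $\theta$. The function $-t$ is descending, and adding a bounded function preserves the property.

Theorem~\ref{thm:nonex} is a consequence of the next result, whose four parts are proved in Sections~\ref{sec:metric}--\ref{sec:qi}.

\begin{Thm}\label{thm:tech}
Let $n$, $\eps$ and $b$ be as in Theorem~\ref{thm:nonex}. There are Hadamard manifolds $M_i=(\R^n,g_i)$, $i=0,1,2$, satisfying \eqref{eq:slow}, such that the following hold.
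\begin{enumerate}
\item[(a)] The metrics $g_0$ and $g_2$ are invariant under $\iota$, and
\[
(1+\eps)^{-2}g_0\le g_2\le(1+\eps)^2g_0.
\]
Moreover $g_1=g_0$ on $\{r\le1\}$ and $g_1=g_2$ on $\{r\ge-1\}$. In all three metrics $\abs{\nabla r}=1$ and $\abs{\nabla t}\le2$.
\item[(b)] For some smooth function $U$, the function $u=U(r)-t$ has nonnegative Hessian on the subset $\{\abs r\ge3\}$ of $M_2$.
\item[(c)] No descending $C^2$ function on a slab $S_R\subset M_0$ is subharmonic.
\item[(d)] If $h\colon M_0\to M_2$ is a continuous quasi-isometry and $R$ is large enough, then on $S_R$ the function $\abs{r\circ h}$ is bounded and at least $3$, and $-t\circ h$ is descending.
\end{enumerate}
\end{Thm}

We use throughout the composition formula
\begin{equation}\label{eq:comp}
\Delta(u\circ\Phi)=\operatorname{tr}\Hess u(d\Phi,d\Phi)+du\bigl(\tau(\Phi)\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:nonex} assuming Theorem~\ref{thm:tech}]
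The identity $M_0\to M_2$ and the involution $\iota\colon M_1\to M_1$ are $(1+\eps)$-bi-Lipschitz by Theorem~\ref{thm:tech}(a).

Suppose that $h\colon M_0\to M_2$ is a harmonic quasi-isometry, and take $R$ as in (d). On $S_R$ the function $u\circ h$ differs from $-t\circ h$ by a bounded function, so it is descending. It is subharmonic by (b) and \eqref{eq:comp}. This contradicts (c).

Suppose next that $h\colon M_1\to M_1$ is harmonic and $d(h,\iota)\le D$. Take $R=-D-5$. On $S_R$ we have
\[
4\le r\circ h\le2D+6,\qquad\abs{t\circ h-t}\le2D.
\]
The metric $g_1$ agrees with $g_0$ near $S_R$ and with $g_2$ near $h(S_R)$. Hence $u\circ h$ is again a descending subharmonic function on $S_R\subset M_0$, contrary to (c).
\end{proof}

The existence proofs in Sections~\ref{sec:nonun} and \ref{sec:surf} rely on two standard facts.

\begin{Lem}\label{lem:dir}
Let $\Phi\colon X\to Y$ be a smooth map between Hadamard manifolds. For every closed geodesic ball $B\subset X$ there is a smooth harmonic map $h_B\colon B\to Y$ with $h_B=\Phi$ on $\partial B$. If a continuous function $w$ on $X$ satisfies $d(h_B,\Phi)\le w$ for all $B$, then there is a harmonic map $h\colon X\to Y$ with $d(h,\Phi)\le w$.
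\end{Lem}

The first assertion is Hamilton's theorem \cite{Ham}, applied with a large convex ball of $Y$ as target. For the second, Cheng's interior gradient estimate \cite{Che} and Schauder estimates give a subsequence that converges smoothly on compact sets as the balls exhaust $X$. Only the geometry of compact subsets of $X$ and $Y$ enters this argument.

\section{Construction of the metrics}\label{sec:metric}

Let $0\le\eps\le1$. Let $\kappa\colon\R\to[1,\infty)$ be smooth and nondecreasing, and put
\[
F(t)=\exp\int_0^t\kappa,\qquad c=\cosh r.
\]
For a smooth function $\omega\colon\R\to[-\eps,\eps]$ consider the metric
\begin{equation}\label{eq:metric}
g=dr^2+\bigl(c\,dt-\omega(r)\,dr\bigr)^2+c^2F(t)^2\abs{d\theta}^2.
\end{equation}
Fix a smooth function $\omega_1$ with $\omega_1=0$ on $(-\infty,1]$, $\omega_1=\eps$ on $[3,\infty)$, and $0\le\omega_1'\le\eps$. We define $g_0$, $g_1$, $g_2$ by taking $\omega$ to be, respectively,
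\[
\omega_0=0,\qquad\omega_1,\qquad\omega_2(r)=\omega_1(r)-\omega_1(-r).
\]
Part (a) of Theorem~\ref{thm:tech} follows directly from \eqref{eq:metric}. Indeed, the linear map $(x,y)\mapsto(x,y-\omega x)$ and its inverse have norm at most $1+\eps$, and $\abs{\nabla t}=c^{-1}\sqrt{1+\omega^2}$.

To compute curvatures, introduce the coordinate
\[
s=t-\beta(r),\qquad\beta(r)=\int_0^r\frac{\omega(x)}{\cosh x}\,dx.
\]
Then
\[
g=dr^2+c^2ds^2+a^2\abs{d\theta}^2,\qquad a(r,s)=c\,F\bigl(s+\beta(r)\bigr).
\]
This is a warped product of the hyperbolic plane $(\R^2,dr^2+c^2ds^2)$ with $\R^m$, and hence it is complete \cite{BO}. In the coordinates $(r,s)$ and the orthonormal frame $\partial_r$, $c^{-1}\partial_s$, the Hessian of a function $v$ on the base is
\begin{equation}\label{eq:hess}
H(v)=\begin{pmatrix}v_{rr}&(v_s/c)_r\\(v_s/c)_r&c^{-2}v_{ss}+v_r\tanh r\end{pmatrix}.
\end{equation}
In the same frame, with $\kappa$ evaluated at $t=s+\beta(r)$,
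\begin{equation}\label{eq:grad}
\nabla\log a=\Bigl(\tanh r+\frac{\kappa\omega}c,\ \frac\kappa c\Bigr).
\end{equation}

\begin{Lem}\label{lem:curv}
Each of the metrics $g_0,g_1,g_2$ satisfies $-1-E\le\sect\le-1$, where
\[
E=\frac{(1+\eps^2)(\kappa^2+\kappa')-1}{c^2}+\frac{3\eps\kappa}c.
\]
In particular, $\sect\ge-(1+4\eps)(\kappa^2+\kappa')$.
\end{Lem}

\begin{proof}
By symmetry it suffices to consider $r\ge0$, where $0\le\omega,\omega'\le\eps$. Every tangent plane has an orthonormal basis $X+V$, $Y+W$ with $X\perp Y$ tangent to the base and $V\perp W$ tangent to the fibre. By the formula of Bishop and O'Neill \cite{BO}, its curvature is
\begin{equation}\label{eq:BO}
-\abs X^2\abs Y^2-\abs W^2\frac{H(a)(X,X)}a-\abs V^2\frac{H(a)(Y,Y)}a-\abs V^2\abs W^2\abs{\nabla\log a}^2.
\end{equation}
We have $a_s=cF'$, $a_r=F\sinh r+\omega F'$ and $F''=(\kappa^2+\kappa')F$. Substitution in \eqref{eq:hess} gives
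\begin{align*}
c^2\Bigl(\frac{H(a)}a-I\Bigr)={}&(\kappa^2+\kappa'-1)\begin{pmatrix}\omega^2&\omega\\\omega&1\end{pmatrix}\\
&+\begin{pmatrix}\omega^2+\kappa(c\omega'+\omega\sinh r)&\omega\\\omega&\kappa\omega\sinh r\end{pmatrix}.
\end{align*}
The first summand is positive semidefinite. So is the second, because $\kappa\sinh r\ge1$ wherever $\omega\ne0$, which makes both diagonal entries at least $\omega$. The trace of the sum is at most $c^2E$. Thus the eigenvalues of $H(a)/a$ lie in $[1,1+E]$. By \eqref{eq:grad}, the same interval contains
\[
\abs{\nabla\log a}^2=1+\frac{(1+\omega^2)\kappa^2-1}{c^2}+\frac{2\kappa\omega\tanh r}c.
\]
Since $(\abs X^2+\abs V^2)(\abs Y^2+\abs W^2)=1$, the lemma follows from \eqref{eq:BO}.
\end{proof}

We now choose the data for Theorem~\ref{thm:tech}; they remain fixed through Section~\ref{sec:qi}. Decrease the given $\eps>0$ so that $\eps\le1$ and $1+4\eps\le b(0)$. Choose positive numbers $t_j$ with
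\[
t_{j+1}\ge t_j+2,\qquad b(t_j/2)\ge5\bigl((j+1)^2+1\bigr),\qquad j=1,2,\dots.
\]
Let $\kappa$ be a smooth function with $0\le\kappa'\le1$ that equals $1$ on $(-\infty,t_1]$, increases from $j$ to $j+1$ on $[t_j,t_j+2]$, and is constant on each remaining interval. Take the origin as base point, so that $t\le2\varrho$. By Lemma~\ref{lem:curv} we have $\sect\ge-b(0)$ where $t\le t_1$, and $\sect\ge-b(t_j/2)$ where $t_j\le t\le t_{j+1}$. This proves \eqref{eq:slow}. We also record that
\begin{equation}\label{eq:kappa}
\lim_{t\to\infty}\kappa(t)=\infty,\qquad\kappa(t)\le1+\max(t,0).
\end{equation}

\section{Construction of the convex function $u$}\label{sec:convex}

On $M_2$ define
\[
u=\frac{r^2}\eps-s=\frac{r^2}\eps+\beta(r)-t.
\]
Both $u$ and $g_2$ are invariant under $\iota$, so it suffices to consider $r\ge3$, where $\omega=\eps$. Since $u$ does not depend on $\theta$, its Hessian is block diagonal. It equals $H(u)$ on vectors tangent to the base, and $\langle\nabla u,\nabla\log a\rangle\,g_2$ on vectors tangent to the fibre. By \eqref{eq:hess},
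\[
H(u)=\begin{pmatrix}2/\eps&c^{-1}\tanh r\\c^{-1}\tanh r&(2r/\eps)\tanh r\end{pmatrix}.
\]
The diagonal entries are at least $2$ and the other entries lie in $[0,1]$, so this matrix is positive definite. By \eqref{eq:grad},
\[
\langle\nabla u,\nabla\log a\rangle=\frac{2r}\eps\tanh r+\frac\kappa c\Bigl(2r-\frac1c\Bigr)>0.
\]
The positive term $2r\kappa/c$, which is due to the shear, absorbs the unbounded negative term $-\kappa/c^2$. This proves Theorem~\ref{thm:tech}(b).

\section{Subharmonic functions on slabs in $M_0$}\label{sec:slab}

The Laplacian of $g_0$ is
\begin{equation}\label{eq:lap}
\Delta=\partial_r^2+(n-1)\tanh r\,\partial_r+c^{-2}\bigl(\partial_t^2+m\kappa\,\partial_t+F^{-2}\Delta_\theta\bigr).
\end{equation}
Let $v\in C^2(S_R)$ satisfy \eqref{eq:desc1} and \eqref{eq:desc2}. For $t_0\ge0$ define the barrier
\[
w=2C(r-R)^2+\abs\theta^2-\frac t{2C}+4Ce^{t_0-t}
\]
on $S_R\cap\{t\ge t_0\}$. On this set
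\[
v-w\le2C+C\abs\theta-\abs\theta^2-\frac t{2C},
\]
so $v-w$ attains its maximum at some point $p$.

We cannot have $\abs{r(p)-R}=1$, since changing $r$ to $R$ would lower $w$ by $2C$ and lower $v$ by at most $C$. Nor can we have $t(p)=t_0$, since changing $t$ to $t_0+1$ would lower $w$ by more than $4C(1-e^{-1})>2C$ and lower $v$ by at most $2C$. Hence $p$ is an interior point. As $F\ge1$ for $t\ge0$, formula \eqref{eq:lap} gives
\[
\Delta v(p)\le\Delta w(p)\le4Cn+4C+2m-\frac{\kappa(t_0)}{2C\cosh^2(\abs R+1)}.
\]
By \eqref{eq:kappa} the right-hand side is negative for large $t_0$. Thus $v$ is not subharmonic, and Theorem~\ref{thm:tech}(c) is proved.

\section{Quasi-isometries from $M_0$ to $M_2$}\label{sec:qi}

We use the following facts about Hadamard manifolds with $\sect\le-1$; see \cite[Chapter III.H]{BrH} and \cite[Chapters 5 and 7]{GH}. Any two distinct points of the sphere at infinity are joined by a unique geodesic. An $(L,A)$-quasi-isometry induces a homeomorphism of the spheres at infinity. It maps each geodesic ray or line to within Hausdorff distance $D=D(L,A)$ of the geodesic with the corresponding endpoints.

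Let $M$ be $M_0$ or $M_2$. The hypersurface $N=\{r=0\}$, with metric $dt^2+F^2\abs{d\theta}^2$, is the fixed point set of the isometry $\iota$. It is therefore totally geodesic and convex. The function $\abs r$ is the distance from $N$, so it is convex. The lines
\[
\gamma_\theta(t)=(0,t,\theta)
\]
are unit speed geodesics which cover $N$ and have a common endpoint $\xi_-=\gamma_\theta(-\infty)$. Consequently they are all the geodesics of $N$ issuing from $\xi_-$, and
\[
\Sigma:=\{\gamma_\theta(+\infty)\colon\theta\in\R^m\}=N(\infty)\setminus\{\xi_-\}.
\]

Call the endpoint of a geodesic ray $\gamma$ \emph{thick} if for every $\lambda>0$ there is $\Lambda>0$ such that the balls $B(\gamma(x),\Lambda)$, $x\ge0$, contain $\lambda$-separated sets of arbitrarily large cardinality. This does not depend on the ray representing the endpoint. By the facts above, quasi-isometries send thick points to thick points.

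\begin{Lem}\label{lem:thick}
The set of thick points of $M(\infty)$ is $\Sigma$.
\end{Lem}

\begin{proof}
Fix $\lambda>0$. If $\abs{\theta-\theta'}\ge\lambda/F(t-\lambda)$, then $d(\gamma_\theta(t),\gamma_{\theta'}(t))\ge\lambda$. Indeed, a path in $N$ between these points either reaches the level $t-\lambda$ or has length at least $F(t-\lambda)\abs{\theta-\theta'}$. If instead $\abs{\theta-\theta'}\le1/F(t-\lambda-1)$, a path through the level $t-\lambda-1$ shows that the distance is at most $2\lambda+3$. So $B(\gamma_\theta(t),2\lambda+4)$ contains a $\lambda$-separated set of cardinality at least
\[
\frac{F(t-\lambda)}{\lambda F(t-\lambda-1)}\ge\frac{e^{\kappa(t-\lambda-1)}}\lambda.
\]
This tends to infinity with $t$. Hence every point of $\Sigma$ is thick.

Now let $\gamma$ be the ray from the origin to a point $\xi\notin\Sigma$, and fix $\Lambda>0$. We claim that $\kappa/c$ is bounded on the union of the balls $B(\gamma(x),\Lambda+1)$. If $\xi=\xi_-$, then $t$ is bounded above there, and so is $\kappa$. If $\xi\notin N(\infty)$, the convex function $\abs{r\circ\gamma}$ vanishes at $0$ but not identically, so it grows at least linearly. Then $c$ grows exponentially in $x$ on these balls, whereas $\kappa$ grows at most linearly by \eqref{eq:kappa}. This proves the claim.

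By Lemma~\ref{lem:curv} and $\kappa'\le1$, the curvature on these balls is uniformly bounded. Their volumes are therefore uniformly bounded. Every unit ball of $M$ has at least the Euclidean volume, so the $2$-separated subsets of $B(\gamma(x),\Lambda)$ have bounded cardinality. Thus $\xi$ is not thick.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tech}(d)]
Let $h\colon M_0\to M_2$ be a continuous $(L,A)$-quasi-isometry. By Lemma~\ref{lem:thick}, applied also to a quasi-inverse, the boundary homeomorphism maps $\Sigma$ onto $\Sigma$. The closure of $\Sigma$ is the sphere $N(\infty)=\Sigma\cup\{\xi_-\}$, so $\xi_-$ is mapped to $\xi_-$. Hence there is a bijection $\theta\mapsto\theta'$ of $\R^m$ such that $h\circ\gamma_\theta$ is within Hausdorff distance $D$ of $\gamma_{\theta'}$ and has the same endpoints in the same order. In particular, $h(N)$ is within Hausdorff distance $D$ of $N$. It follows that
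\[
L^{-1}\abs r-A-D\le\abs{r\circ h}\le L\abs r+A+D,
\]
which gives the assertion about $\abs{r\circ h}$ for large $R$.

Let $\sigma_\theta(t)$ denote the $t$-coordinate of $h(\gamma_\theta(t))$. This coordinate is $2$-Lipschitz, so $h(\gamma_\theta(t))$ is within distance $3D$ of $\gamma_{\theta'}(\sigma_\theta(t))$. Thus $\sigma_\theta\colon\R\to\R$ is continuous and $(L,A')$-quasi-isometric with $A'=A+6D$, and $\sigma_\theta(t)\to+\infty$ as $t\to+\infty$. For $t'>t+LA'$ the difference $\sigma_\theta(t')-\sigma_\theta(t)$ cannot vanish, so by continuity it is positive. Therefore
\[
L^{-1}(t'-t)-A''\le\sigma_\theta(t')-\sigma_\theta(t)\le L(t'-t)+A''\qquad(t\le t')
\]
with $A''$ independent of $\theta$. On $S_R$, the $t$-coordinate of $h(r,t,\theta)$ differs from $\sigma_\theta(t)$ by at most $2L(R+1)+2A$. Hence $-t\circ h$ satisfies \eqref{eq:desc1}. It also satisfies \eqref{eq:desc2}, because the distance from $(R,0,0)$ to $(R,0,\theta)$ is at most $\abs\theta\cosh R$.
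\end{proof}

This completes the proofs of Theorems~\ref{thm:tech} and \ref{thm:nonex}.

\section{Construction of harmonic maps near the identity}\label{sec:nonun}

In this section we prove Theorem~\ref{thm:nonun}. We may assume $0<\delta\le2$. Let $M=(\R^n,g_0)$, now with
\[
\kappa(t)=\bigl(1+\tfrac14\log(1+e^t)\bigr)^{1+\delta/2}.
\]
Then $\kappa\ge1$ and $0\le\kappa'\le\kappa^2/2$, and Lemma~\ref{lem:curv} gives \eqref{eq:quad}. Define the positive functions
\[
w_1=\frac1{\cosh r},\qquad w_2=2\int_t^\infty\frac{dx}{\kappa(x)}.
\]
By \eqref{eq:lap},
\begin{equation}\label{eq:super}
\Delta w_1=-\frac{1+(n-3)\tanh^2r}c\le-\frac1{c^2},\qquad
\Delta w_2=\frac{2\kappa'/\kappa^2-2m}{c^2}\le-\frac1{c^2}.
\end{equation}

For $\chi\in C_0^\infty(\R)$ put $\psi(r)=r+\chi(r)$ and $\Phi_\chi(r,t,\theta)=(\psi(r),t,\theta)$. Since $g_0=dr^2+c^2g_N$, where $g_N$ is the metric of $\{r=0\}$, the tension field is
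\[
\tau(\Phi_\chi)=\Bigl(\psi''+(n-1)\psi'\tanh r-(n-1)\frac{\sinh\psi\cosh\psi}{c^2}\Bigr)\partial_r.
\]
Its norm depends only on $r$ and vanishes outside the support of $\chi$. Hence
\[
A_\chi:=\sup_Mc^2\abs{\tau(\Phi_\chi)}<\infty.
\]

Let $h_B$ be the harmonic map of Lemma~\ref{lem:dir} with boundary values $\Phi_\chi$, and put $f=d(h_B,\Phi_\chi)$. The distance function is convex on $M\times M$ and smooth off the diagonal. As in \cite{SY}, formula \eqref{eq:comp} therefore gives
\[
\Delta f\ge-\abs{\tau(\Phi_\chi)}\ge-A_\chi c^{-2}\qquad\text{where }f>0.
\]
By \eqref{eq:super}, each function $f-A_\chi w_i$ is subharmonic where it is positive. It is nonpositive on $\partial B$, and hence on $B$. Lemma~\ref{lem:dir} now yields a harmonic map $h_\chi\colon M\to M$ with
\[
d(h_\chi,\Phi_\chi)\le A_\chi\min(w_1,w_2).
\]
The bound by $w_1$ shows that $h_\chi$ is within distance $\max\abs\chi+A_\chi$ of the identity. This number is less than $\eta$ if $\chi$ is supported in $[-1,1]$ and is small enough in $C^2$. The bound by $w_2$ shows that the $r$-coordinate of $h_\chi(r,t,\theta)$ tends to $r+\chi(r)$ as $t\to+\infty$. Thus distinct functions $\chi$ give distinct harmonic maps.

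The assertion for $\delta=0$ is a standard application of the maximum principle, which we include for completeness. Let $M$ satisfy \eqref{eq:quad} with $\delta=0$. Laplacian comparison gives $\Delta\log(1+\varrho^2)\le C'$ for some constant $C'$. Let $h\colon M\to M$ be harmonic and suppose that $f(p)=d(p,h(p))$ is bounded. The index form of a normal Jacobi field $J$ on a segment of length $l$ is at least
\[
\int_0^l\bigl(\abs{J'}^2+\abs J^2\bigr)\ge\abs{J(0)}^2\tanh l.
\]
The second variation formula and \eqref{eq:comp} thus give $\Delta f\ge(n-1)\tanh f$ where $f>0$. Suppose that $f(p_0)>0$. For small $\alpha>0$, the function $f-\alpha\log(1+\varrho^2)$ attains its maximum at a point where $f\ge f(p_0)/2$. At that point we obtain $(n-1)\tanh(f(p_0)/2)\le\alpha C'$, which is false for small $\alpha$. Hence $h$ is the identity, and Theorem~\ref{thm:nonun} is proved.

\section{Construction of harmonic maps between surfaces}\label{sec:surf}

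We write
\[
(x|y)_p=\tfrac12\bigl(d(p,x)+d(p,y)-d(x,y)\bigr)
\]
for the Gromov product. It is at most the distance from $p$ to the segment $[x,y]$. On a Hadamard manifold with $\sect\le-1$, comparison with the hyperbolic plane gives
\begin{equation}\label{eq:angle}
\sin\bigl(\tfrac12\angle_p(x,y)\bigr)\le e^{-(x|y)_p},
\end{equation}
and there is a universal constant $\delta_0>0$ with
\begin{equation}\label{eq:hyp}
(x|z)_p\ge\min\{(x|y)_p,(y|z)_p\}-\delta_0.
\end{equation}
An $(L,A)$-quasi-isometric map $\Phi$ between two such manifolds satisfies
\begin{equation}\label{eq:prod}
(\Phi(x)|\Phi(y))_{\Phi(p)}\le L(x|y)_p+A_1
\end{equation}
with $A_1=A_1(L,A)\ge0$; see \cite[Proposition 5.15]{GH}.

On a Hadamard surface every geodesic line bounds two closed convex \emph{half-planes}. The distance from a half-plane is convex, and it is smooth where it is positive. The next lemma uses a function of this distance as a barrier, in the manner of Choi \cite{Choi}.

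\begin{Lem}\label{lem:barrier}
Let $X$ be a Hadamard surface with $\sect\le-1$, and let $\ell\ge1$. Let $Z$ be a compact subset of a circle $\partial B(p,R)$ such that $(z|z')_p\ge\ell$ for all $z,z'\in Z$. Then there is a continuous superharmonic function $\varphi\ge0$ on $X$ with $\varphi=1$ on $Z$ and $\varphi(p)\le2e^{-\ell}$.
\end{Lem}

\begin{proof}
If $Z$ is empty, take $\varphi=0$. Otherwise we first find a half-plane $P\supset Z$ with $d(p,P)\ge\ell$. By \eqref{eq:angle}, any two points of $Z$ subtend an angle less than $\pi/2$ at $p$. So $Z$ lies in an arc of the circle that subtends an angle less than $\pi/2$ and has endpoints $z_1,z_2\in Z$.

If $z_1=z_2$, let $P$ be the half-plane that is tangent to the circle at $z_1$ and does not contain $p$. Then $d(p,P)=R=(z_1|z_1)_p\ge\ell$.

If $z_1\ne z_2$, let $P$ be the half-plane that is bounded by the line through $z_1,z_2$ and does not contain $p$. The chord $[z_1,z_2]$ lies in the closed ball and in the convex sector spanned by the arc. It therefore meets every radius ending on the arc, and so $Z\subset P$. The line meets the closed ball exactly in this chord. Hence
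\[
d(p,P)=d\bigl(p,[z_1,z_2]\bigr)\ge(z_1|z_2)_p\ge\ell.
\]

Put $d_P=d(\cdot,P)$ and $\varphi=\frac4\pi\arctan e^{-d_P}$. Outside $P$, Riccati comparison gives $\Delta d_P\ge\tanh d_P$, and thus
\[
\Delta\varphi=\frac{2}{\pi\cosh d_P}\,(\tanh d_P-\Delta d_P)\le0.
\]
Since $\varphi\le1$, with equality on $P$, the function $\varphi$ is superharmonic on all of $X$. Finally, $\varphi(p)\le\frac4\pi e^{-\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surf}]
We may assume that $\Phi$ is smooth. Indeed, take a smooth locally finite partition of unity $\{\alpha_i\}$ with $\alpha_i$ supported in a ball $B(x_i,1)$, and replace $\Phi(x)$ by the minimum point of $\sum_i\alpha_i(x)\,d(\cdot,\Phi(x_i))^2$. The new map is smooth by the implicit function theorem. It is within distance $L+A$ of $\Phi$ because balls in $Y$ are convex.

Define, in this order,
\[
\ell=\log(24L^2),\qquad T=2(L\ell+A_1+\delta_0+1),\qquad R=4L(T+A+2\delta_0).
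\]
Let $B\subset X$ be a closed ball and let $h=h_B$ be as in Lemma~\ref{lem:dir}. Let $\mu$ be the maximum of $d(h,\Phi)$ on $B$, attained at $p$. By Lemma~\ref{lem:dir} it suffices to prove that $\mu<3LR$. Suppose, to the contrary, that $\mu\ge3LR$.

Put $o=\Phi(p)$ and let $y$ be the point of $[o,h(p)]$ at distance $T$ from $o$. Let $P$ be the half-plane that contains $h(p)$ and is bounded by the line perpendicular to this segment at $y$. The function
\[
v=d\bigl(h(\cdot),\overline{Y\setminus P}\bigr)
\]
is continuous and nonnegative, and by \eqref{eq:comp} it is subharmonic where it is positive. Hence it is subharmonic in the interior of $B$. Moreover $v(p)=\mu-T$. We estimate $v$ on the boundary of $W=B\cap\bar B(p,R)$.

On $W$ we have $d(\Phi,o)\le LR+A\le2LR$. Since $o\notin P$ and $h=\Phi$ on $\partial B$, it follows that
\begin{equation}\label{eq:crude}
v\le\mu+2LR\ \text{ on }W,\qquad v\le2LR\le\mu-\frac R{2L}\ \text{ on }W\cap\partial B.
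\end{equation}
Let
\[
Z=\{z\in\partial B(p,R)\colon(\Phi(z)|y)_o\ge T/2\}.
\]
By \eqref{eq:hyp} and \eqref{eq:prod}, all $z,z'\in Z$ satisfy $(z|z')_p\ge(T/2-\delta_0-A_1)/L\ge\ell$. Let $\varphi$ be the function given by Lemma~\ref{lem:barrier}.

Consider a point $z\in B\cap\partial B(p,R)$ outside $Z$. For $q\in P\setminus\{y\}$ we have $\angle_y(o,q)\ge\pi/2$. By \eqref{eq:angle}, every $q\in P$ therefore satisfies
\[
(q|y)_o=T-(o|q)_y\ge T-1\ge T/2+\delta_0.
\]
Thus $\Phi(z)\notin P$, and \eqref{eq:hyp} gives $(\Phi(z)|q)_o<T/2+\delta_0$. Since $d(o,q)\ge T$, we obtain
\[
d(\Phi(z),q)\ge d(o,\Phi(z))-2\delta_0\ge\frac RL-A-2\delta_0\ge\frac R{2L}\qquad(q\in P).
\]
If $h(z)\in P$, the segment from $\Phi(z)$ to $h(z)$ has length at most $\mu$ and meets $\partial P$, so
\[
v(z)\le\mu-\frac R{2L}.
\]
If $h(z)\notin P$, then $v(z)=0$ and the same bound holds.

Together with \eqref{eq:crude}, this shows that
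\[
v\le\mu-\frac R{2L}+3LR\,\varphi
\]
on $\partial W$. By the maximum principle the inequality holds at $p$, and so
\[
\mu-T\le\mu-\frac R{2L}+6LRe^{-\ell}=\mu-\frac R{4L}.
\]
This contradicts $R>4LT$, and Theorem~\ref{thm:surf} follows.
\end{proof}

\end{document}
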